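\documentclass[12pt,reqno,a4paper]{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Rm}{Rm}
\newcommand{\Sp}{\mathbf S}
\newcommand{\std}{\gamma_{std}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Total mean curvature of fill-ins]{On the Total Mean Curvature of Fill-ins: a Proof by an Explicit Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shi, Wang, Wei and Zhu bounded the total mean curvature of mean-convex fill-ins of $(\Sp^{n-1},\gamma)$ with nonnegative scalar curvature, for $3\leq n\leq 7$ and $\gamma$ isotopic to the round metric through metrics of positive scalar curvature. We prove their theorem without solving any nonlinear equation. The fill-in is extended by explicit formulas to an initial data set whose energy is an affine function of the total mean curvature, and the positive energy theorem gives the bound. The proof works for every metric $\gamma$, needs no spin structure, and allows negative lower bounds for the scalar and mean curvatures.
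\end{abstract}
\maketitle

\section{Introduction}

Let $(\Sigma^{n-1},\gamma)$ be a closed Riemannian manifold and $H$ a smooth function on it. A \emph{fill-in} of the Bartnik data $(\Sigma,\gamma,H)$ is a compact Riemannian manifold $(\Omega^n,g)$ whose boundary is isometric to $(\Sigma,\gamma)$ and has mean curvature $H$ with respect to the outward normal. We ask how large $H$ can be when the scalar curvature $R_g$ is bounded below.

For convex hypersurfaces of $\mathbf R^n$, Shi and Tam \cite{ST} gave a sharp bound for $\int_\Sigma H$ when $R_g\geq0$ and $H>0$. Mantoulidis and Miao \cite{MM} obtained a bound for every metric on $\Sp^2$. Gromov \cite{Gr} conjectured that $\int_\Sigma H$ is always bounded above in terms of $(\Sigma,\gamma)$ and a lower bound for $R_g$. Shi, Wang, Wei and Zhu proved the following case, where $\std$ is the unit round metric.

\begin{thm}[Theorem 1.3 in \cite{SWWZ}]\label{old}
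Let $3\leq n\leq7$, and let $\gamma$ be a smooth metric on $\Sp^{n-1}$ that can be joined to $\std$ by a path of metrics of positive scalar curvature. There is a constant $h_0(\gamma)$ such that $(\Sp^{n-1},\gamma,H)$ has no fill-in with $R_g\geq0$ if $H>0$ and $\int H\,dS_\gamma>h_0$.
\end{thm}

Their proof solves Bartnik's quasi-spherical equation \cite{Ba}, a quasilinear parabolic equation, for all time. It then uses the asymptotic analysis and mass monotonicity of \cite{ST}, and Miao's positive mass theorem with corners \cite{Mi}. Shi, Wang and Wei \cite{SWW} removed the isotopy assumption. Frenck, Hanke and Hirsch \cite{FHH} and Wang and Wei \cite{WW} treated other boundaries with $H\geq0$. Without a spin assumption, all these proofs rest on the quasi-spherical equation. For spin fill-ins, B\"ar \cite{B1} found a short proof that allows any lower bound on $H$; see also \cite{FHH,Ra}. It does not give Theorem \ref{old} for $n\geq4$, where fill-ins need not be spin. B\"ar also showed that the conjecture fails in general without a lower bound on $H$ \cite{B2}.

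Our main result contains Theorem \ref{old} as part of the case $\lambda=0$.

\begin{thm}\label{main}
Let $3\leq n\leq7$, and let $\gamma$ be any smooth metric on $\Sp^{n-1}$. There is a constant $C(\gamma)$ such that, if $\lambda\geq0$ and $(\Sp^{n-1},\gamma,H)$ has a fill-in with
\[
R_g\geq-n(n-1)\lambda^2,\qquad H\geq-(n-1)\lambda,
\]
then
\[
\int_{\Sp^{n-1}}H\,dS_\gamma\leq C(\gamma)+(n-1)\lambda\vol(\gamma).
\]
\end{thm}

For non-spin fill-ins on which $H$ takes negative values, this appears to be new. The constant is explicit enough to give the second non-existence theorem of \cite{SWWZ} (Theorem 1.4 there) as well. Let $\omega_{n-1}=\vol(\std)$.

\begin{thm}\label{uniform}
For metrics with $|\Rm_\gamma|\leq c_0$, $\diam(\gamma)\leq d_0$ and $\vol(\gamma)=\omega_{n-1}$, the constant in Theorem \ref{main} can be taken to be $C=C(n,c_0,d_0)$. In particular, such a metric has no fill-in with $R_g\geq0$ and $H>C/\omega_{n-1}$.
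\end{thm}

The only theorem used to prove Theorem \ref{main} is the positive energy theorem for smooth initial data sets, which is also the only source of the dimension restriction. It is a stronger input than its Riemannian special case. In return we need no isotopy, no nonlinear parabolic theory, no result of \cite{ST} and no theorem for manifolds with corners.

The idea is as follows. In a quasi-spherical extension the initial lapse must be proportional to $1/H$, which makes the problem nonlinear in $H$. In an initial data set the boundary has two null expansions $\theta_\pm$, and they can be lowered independently. We lower $\theta_+$ to essentially a constant and keep $H$ in $\theta_-$. Along an almost null neck, $\theta_-$ obeys a \emph{linear} ordinary differential equation, even while the metric of the slices changes from $\gamma$ to a round one. At large radius $H$ is only a small perturbation of flat data, so the linearized constraint equations suffice to attach an end.

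Several ingredients have precedents. The increasing path of metrics is taken from \cite{SWW}. Transport along outgoing null hypersurfaces is classical \cite{Sa}, and our end uses the linearization of Bartnik's equation. Gluing up to a boost is the crease condition of Kazaras, Khuri and Lin \cite{KKL}, which was applied to spin fill-ins in \cite{FHH}; for the smoothing of corners see \cite{Mi,JW}. The unequal treatment of $\theta_+$ and $\theta_-$ was suggested by \cite{B1}, where only one half of a spinor is prescribed on the boundary.

Section 2 contains a gluing lemma and the formulas for the neck and the end. Section 3 puts them together.

\section{Some Basic Constructions}

Throughout, $m=n-1\geq2$. We first recall the theorem on which the proof rests.

\begin{defn}
An \emph{initial data set} is a Riemannian manifold $(M^n,g)$ with a symmetric $2$-tensor $k$, both smooth. Put
\[
\mu=\tfrac12\big(R_g+(\tr k)^2-|k|^2\big),\qquad J=\dv k-d\tr k.
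\]
The \emph{strict dominant energy condition} (strict DEC) is $\mu>|J|$. An end diffeomorphic to the exterior of a ball in $\mathbf R^n$ is \emph{asymptotically flat} (AF) if, with $r=|x|$,
\[
g_{ij}-\delta_{ij}=O(r^{2-n}),\qquad k=O(r^{1-n}),\qquad \mu,J=O(r^{-n-1}),
\]
and each derivative improves the decay by one order. Its energy is
\[
E=\frac1{2m\,\omega_m}\lim_{r\to\infty}\int_{|x|=r}(g_{ij,i}-g_{ii,j})\frac{x^j}{r}\,dS.
\]
\end{defn}

\begin{thm}[Positive energy theorem; \cite{SY} and Theorem 1 in \cite{EHLS}]\label{pet}
Let $3\leq n\leq7$, and let $(M^n,g,k)$ be a connected initial data set without boundary, consisting of a compact set and an AF end. If $\mu\geq|J|$, then $E\geq0$.
\end{thm}

We call data on $\Sigma\times I$, with $I$ an interval, \emph{split} if
\[
g=u^2dt^2+\gamma_t,\qquad k=b\,u\,dt^2+\kappa_t,
\]
where $u>0$ and $b$ are functions, and $\gamma_t,\kappa_t$ are tensors on $\Sigma$. The slices have unit normal $\nu=u^{-1}\partial_t$ and second fundamental form $A=\partial_t\gamma_t/(2u)$. Their null second fundamental forms and null expansions are
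\[
\chi_\pm=A\pm\kappa,\qquad\theta_\pm=\tr\chi_\pm.
\]
With all operators on the right taken on the slices, the Gauss and Riccati equations and the definition of $J$ give
\begin{align*}
2\mu&=R_{\gamma_t}-(\tr A)^2-|A|^2+(\tr\kappa)^2-|\kappa|^2
-2u^{-1}\big(\Delta u+\partial_t\tr A-b\tr\kappa\big),\\
J(\nu)&=u^{-1}\big(b\tr A-\partial_t\tr\kappa\big)-\langle A,\kappa\rangle .
\end{align*}
Hence $\mu_\pm:=\mu\pm J(\nu)$ is given by \eqref{mu} below. The tangential part $J^\top$ of $J$ is computed from $\nabla_\nu\nu=-\nabla\log u$:
\begin{align}
\mu_\pm&=\tfrac12\big(R_{\gamma_t}-\theta_+\theta_--|\chi_\pm|^2\big)
-u^{-1}\big(\Delta u+\partial_t\theta_\pm\mp b\,\theta_\pm\big),\label{mu}\\
J^\top&=u^{-1}\big(\dv(u\kappa)-db\big)-d\tr\kappa.\label{J}
\end{align}
The strict DEC is equivalent to
\begin{equation}\label{dec}
\mu_+>0,\qquad\mu_->0,\qquad\mu_+\mu_->|J^\top|^2.
\end{equation}

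The first lemma says that in passing outwards we may lower either expansion, and may also multiply $(\theta_+,\theta_-)$ by a constant boost $(c^{-1},c)$.

\begin{lm}[Gluing]\label{glue}
Let $M_0$ and $M_1$ carry data satisfying the strict DEC, split on boundary collars $\Sigma\times(-\tau,0]$ and $\Sigma\times[0,\tau)$ respectively, with $\Sigma$ closed. Mark their quantities by superscripts $0$ and $1$. Suppose that at $t=0$ the slice metrics agree and, for some constant $c>0$,
\begin{equation}\label{jump}
\theta^0_+>c\,\theta^1_+,\qquad\theta^0_->c^{-1}\theta^1_-.
\end{equation}
Then $M_0\cup_\Sigma M_1$ carries smooth data that satisfy the strict DEC and agree with the given data outside the collars.
\end{lm}

\begin{proof}
Extend the first data, in split form, to small $t>0$. Fix a smooth function $\zeta_1$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with $\zeta_1'>0$ on $(0,1)$. For small $\delta>0$ let $\zeta(t)=\zeta_1(t/\delta)$ and
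\begin{gather*}
u=(1-\zeta)u^0+\zeta u^1,\qquad b=(1-\zeta)b^0+\zeta b^1-\zeta'\log c,\\
\chi_\pm=c^{\mp\zeta}\big((1-\zeta)\chi^0_\pm+\zeta c^{\pm1}\chi^1_\pm\big).
\end{gather*}
These determine split data by $\kappa=\frac12(\chi_+-\chi_-)$ and $\gamma_t=\gamma^0_0+\int_0^tu(\chi_++\chi_-)$. For $t\leq0$ they are the first data. For $t\geq\delta$ they are the second, except that $\gamma_t=\gamma^1_t+e$, where $e$ is independent of $t$ and is $O(\delta)$ in every $C^j(\Sigma)$. Multiply $e$ by a fixed cutoff function of $t$, equal to $1$ near $0$ and to $0$ for $t\geq\tau/2$. The strict DEC then holds on $t\geq\delta$ for small $\delta$, since it is an open condition.

On $0\leq t\leq\delta$ we have $\gamma_t=\gamma^0_0+O(\delta)$ in every $C^j(\Sigma)$. The derivative $\zeta'$ does not enter \eqref{J}. It enters \eqref{mu} only through $\partial_t\theta_\pm\mp b\theta_\pm$, where the two terms containing $\zeta'\log c$ cancel. Therefore
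\begin{gather*}
(\mu_+,\mu_-,|J^\top|)=\zeta'\,(j_+,j_-,0)+F(x,\zeta)+O(\delta),\\
j_\pm=u^{-1}c^{\mp\zeta}\tr_{\gamma_t}\big(\chi^0_\pm-c^{\pm1}\chi^1_\pm\big).
\end{gather*}
Here $F$ is obtained by dropping the terms with $\zeta'$ and evaluating the given data and their derivatives at $t=0$. It is continuous on $\Sigma\times[0,1]$ and independent of $\delta$. Its values at $\zeta=0$ and $\zeta=1$ are the triples of the two given data sets, so they satisfy \eqref{dec}. By \eqref{jump}, $j_\pm$ have a positive lower bound independent of small $\delta$.

Condition \eqref{dec} is open and survives an increase of $\mu_\pm$. So there is $z>0$ such that, for all small $\delta$, it holds wherever $\zeta\notin[z,1-z]$. Where $\zeta\in[z,1-z]$, we have $\zeta'\geq\mathrm{const}/\delta$. There $\mu_\pm\to+\infty$ uniformly as $\delta\to0$, while $J^\top$ stays bounded, and \eqref{dec} holds as well.
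\end{proof}

Next we construct the neck. Let $\gamma\leq\std$ be a metric on $\Sp^m$. Fix a smooth nondecreasing function $s(r)$, equal to $0$ near $r=1$ and to $1$ for $r\geq2$. For $r\geq1$ put
\[
\gamma_r=r^2\big((1-s)\gamma+s\std\big),\quad
\bar A=\tfrac12\partial_r\gamma_r,\quad
\bar H=\tr_{\gamma_r}\bar A,\quad
\rho=\frac{dS_{\gamma_r}}{dS_{\std}}.
\]
Then $\partial_r\log\rho=\bar H\geq m/r$, and $\bar H=m/r$ for $r=1$ and for $r\geq2$.

\begin{lm}[The neck]\label{neck}
There are constants $K,L>0$, depending only on $\gamma$, with the following property. Given $\xi\in C^\infty(\Sp^m)$ and $r_0\geq2$, put
\begin{equation}\label{q}
q=e^{Kr^{-m}}\rho^{-1}\Big(\frac m2r^{m-1}+\frac Lr+\xi\Big).
\end{equation}
For all small $\ep>0$, the cylinder $\Sp^m\times[1,r_0]$ carries split data that satisfy the strict DEC and have slice metrics $\gamma_r$ and expansions
\[
\theta_+=2\ep^{-1}\bar H-\ep q,\qquad\theta_-=\ep q.
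\]
\end{lm}

\begin{proof}
Take
\[
u=\ep,\qquad b=mKr^{-m-1},\qquad\kappa=\frac{\bar A}{\ep}-\frac{\ep q}m\gamma_r.
\]
Then $\chi_-=\frac{\ep q}m\gamma_r$ and $\chi_+=2\ep^{-1}\bar A-\chi_-$, so the expansions are as stated. As $\ep\to0$, formulas \eqref{mu} and \eqref{J} give, uniformly on $\Sp^m\times[1,r_0]$,
\begin{align*}
\ep^2\mu_+&\to2N,&N&=b\bar H-\partial_r\bar H-|\bar A|^2,\\
\mu_-&\to D,&D&=\tfrac12R_{\gamma_r}-\partial_rq-(\bar H+b)q,\\
\ep J^\top&\to Z,&Z&=\dv\bar A-d\bar H.
\end{align*}
By \eqref{dec}, it suffices to arrange $N>0$ and $2ND>|Z|^2$ for all $r\geq1$.

For $r\geq2$ we have $Z=0$ and $N=mb/r>0$. Choose $K$ so large that $N\geq1$ for $1\leq r\leq2$. The function $I=e^{-Kr^{-m}}\rho$ satisfies $\partial_r\log I=\bar H+b$, so \eqref{q} gives
\[
ID=\tfrac12IR_{\gamma_r}-\partial_r(Iq)
=Lr^{-2}+\tfrac12\big(IR_{\gamma_r}-m(m-1)r^{m-2}\big).
\]
This does not involve $\xi$. For $r\geq2$ we have
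\[
IR_{\gamma_r}=m(m-1)r^{m-2}e^{-Kr^{-m}}\geq m(m-1)\big(r^{m-2}-Kr^{-2}\big),
\]
so $D>0$ there if $2L>m(m-1)K$. Enlarging $L$, we also get $2D>|Z|^2$ for $1\leq r\leq2$.
\end{proof}

Finally we construct the end. Write $\bar\xi$ for the mean of $\xi$ over $(\Sp^m,\std)$.

\begin{lm}[The end]\label{afend}
Let $\xi\in C^\infty(\Sp^m)$. For all large $r_0$, the cylinder $\Sp^m\times[r_0,\infty)$ carries split AF data that satisfy the strict DEC, have slice metrics $r^2\std$ and energy $E=(2-\bar\xi)/m$, and at $r=r_0$ have
\[
\theta_+=\frac m{r_0}-\frac1{r_0^m},\qquad
\theta_-=\frac m{r_0}+\frac{2\xi-1}{r_0^m}.
\]
\end{lm}

\begin{proof}
Let $\Delta_0$ be the Laplacian of $\std$ and $e^{t\Delta_0}$ its heat semigroup. Put
\[
v=e^{\frac1m\log(r/r_0)\Delta_0}\xi-2+\frac{r_0}r,
\qquad\text{so that}\qquad
\tfrac1m\Delta_0v-r\partial_rv=\frac{r_0}r.
\]
The semigroup is a contraction on every Sobolev space. Hence $v$ and all its derivatives along $\Sp^m$ and $r\partial_r$ are bounded independently of $r_0$. The error terms below are therefore uniform in large $r_0$ and may be differentiated. Take
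\[
u^{-1}=1+\frac vm r^{1-m},\qquad
\kappa=-\frac\xi m r^{-m}\,(r^2\std),\qquad
b=\frac{m-1}m\,\xi r^{-m}.
\]
Then $\chi_\pm$ are pure trace and $\theta_\pm=m/r+(v\mp\xi)r^{-m}$. Since $v=\xi-1$ at $r_0$, the boundary values are as stated. Modulo $O(r^{-2m})$, the terms of \eqref{mu} are
\begin{align*}
\tfrac12\big(R_{r^2\std}-\theta_+\theta_--|\chi_\pm|^2\big)&\equiv-mr^{-2}-\big(mv+(v\mp\xi)\big)r^{-n},\\
-u^{-1}\partial_r\theta_\pm&\equiv mr^{-2}+\big(v+m(v\mp\xi)-r\partial_rv\big)r^{-n},\\
-u^{-1}(\Delta u\mp b\theta_\pm)&\equiv\big(\tfrac1m\Delta_0v\pm(m-1)\xi\big)r^{-n}.
\end{align*}
Their sum is $(\frac1m\Delta_0v-r\partial_rv)r^{-n}$. In \eqref{J}, the coefficient of $r^{-m}d\xi$ is $-\frac1m-\frac{m-1}m+1=0$. As $2m\geq n+1$, we obtain
\[
\mu_\pm=\big(r_0+O(1)\big)r^{-n-1},\qquad|J^\top|=O(r^{-n-1}).
\]
Thus the data are AF, and \eqref{dec} holds for large $r_0$.

In Cartesian coordinates $g_{ij}=\delta_{ij}+(u^2-1)x^ix^j/r^2$, so the integrand defining $E$ is $m(u^2-1)/r=-2vr^{-m}+o(r^{-m})$. The heat semigroup preserves means, so the mean of $v$ tends to $\bar\xi-2$. Hence $E=(2-\bar\xi)/m$.
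\end{proof}

\section{Proofs of the Main Theorems}

We first attach the neck and the end to a given fill-in.

\begin{proof}[Proof of Theorem \ref{main}]
The statement is invariant under scaling, so we may assume $\gamma\leq\std$. Let $K,L$ be given by Lemma \ref{neck}. Let $(\Omega,g)$ be a fill-in as in the theorem, with its closed components discarded, and equip it with $k=(\lambda+3)g$. Then
\[
J=0,\qquad2\mu=R_g+n(n-1)(\lambda+3)^2>0,
\]
so the strict DEC holds. These data are split in normal coordinates near $\partial\Omega$, and on $\partial\Omega$
\[
\theta_+^\Omega=H+m(\lambda+3)\geq3m,\qquad\theta_-^\Omega=H-m(\lambda+3).
\]
Define
\[
\xi=e^{-K}\big(H-m(\lambda+4)\big)\frac{dS_\gamma}{dS_{\std}}-\frac m2-L,
\]
so that the function \eqref{q} satisfies $q=H-m(\lambda+4)$ at $r=1$. Fix $r_0\geq2$ so large that Lemma \ref{afend} applies and $m/r_0+2\xi r_0^{-m}>0$. Then take the neck of Lemma \ref{neck}, with $\ep$ small.

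At $r=1$ the neck has slice metric $\gamma$, and
\[
\ep\,\theta^{\rm neck}_+=2m-\ep^2q<\theta_+^\Omega,\qquad
\ep^{-1}\theta^{\rm neck}_-=q<\theta_-^\Omega.
\]
This is \eqref{jump} with $c=\ep$. At $r=r_0$ the neck and the end both have slice metric $r_0^2\std$, and
\[
\frac\ep2\,\theta^{\rm neck}_+=\frac m{r_0}-\frac{\ep^2q}2>\theta_+^{\rm end},\qquad
\frac2\ep\,\theta^{\rm neck}_-=2q\geq\frac m{r_0}+\frac{2\xi}{r_0^m}>\theta_-^{\rm end}.
\]
This is \eqref{jump} with $c=2/\ep$.

Applying Lemma \ref{glue} twice, we join $\Omega$, the neck and the end into a smooth initial data set that satisfies the strict DEC and has energy $(2-\bar\xi)/m$. Theorem \ref{pet} gives $\bar\xi\leq2$, that is,
\begin{equation}\label{final}
\int_{\Sp^m}H\,dS_\gamma\leq m(\lambda+4)\vol(\gamma)+e^K\Big(L+\frac m2+2\Big)\omega_m.
\end{equation}
Since $K$ and $L$ depend only on $\gamma$, the theorem follows.
\end{proof}

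The uniform statement follows by inspecting $K$ and $L$.

\begin{proof}[Proof of Theorem \ref{uniform}]
By the Cheeger--Gromov compactness theorem \cite{GW,Pe}, the metrics in question form a $C^{1,\alpha}$-precompact family modulo diffeomorphisms. After a diffeomorphism and a fixed rescaling, we may therefore assume
\[
\Lambda^{-1}\std\leq\gamma\leq\std,\qquad
\|\gamma\|_{C^1(\std)}+|\Rm_\gamma|\leq\Lambda,
\]
with $\Lambda=\Lambda(n,c_0,d_0)$. The choice of $K$ and $L$ in Lemma \ref{neck} uses only bounds for $\bar A$, $\partial_r\bar H$, $\rho$, $Z$ and $R_{\gamma_r}$ on $1\leq r\leq2$. All but the last are controlled by the metric and its first derivatives. In coordinates, the $(0,4)$ curvature tensor is a constant-coefficient linear expression in the second derivatives of the metric, plus terms involving at most first derivatives. So the curvature tensor of $(1-s)\gamma+s\std$ differs from $(1-s)\Rm_\gamma+s\Rm_{\std}$ by a bounded amount, and $R_{\gamma_r}$ is controlled too. Thus $K$ and $L$ in \eqref{final} depend only on $n$ and $\Lambda$.
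\end{proof}

\end{document}
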